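\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prob}{Problem}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title{Ternary cyclotomic polynomials of prescribed diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The diameter of a polynomial is its largest coefficient minus its smallest one.
For odd primes $p<q<r$ the diameter of the cyclotomic polynomial $\Phi_{pqr}(x)$ lies
between $2$ and $p$. Bachman recently raised the problem of which values occur for a given
$p$, and showed that at least $(p+1)/2$ of them do. We prove that all of them occur, for every
odd prime $p$. The proof determines the exact coefficient set in a new two-parameter family.
We also show that in every fixed order $k\ge 4$ the heights of cyclotomic polynomials form an
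infinite set with bounded gaps, and that the same is true of the diameters.
\end{abstract}

\section{Introduction}
Write the $n$th cyclotomic polynomial as
$$\Phi_n(x)=\sum_{k\in\mathbb Z}a_n(k)x^k,$$
so that $a_n(k)=0$ unless $0\le k\le\varphi(n)$. Let ${\cal C}(n)=\{a_n(k):k\in\mathbb Z\}$.
The {\it height} and the {\it diameter} of $\Phi_n$ are
$$A(n)=\max_k|a_n(k)|,\qquad D(n)=\max{\cal C}(n)-\min{\cal C}(n).$$
The {\it order} of $\Phi_n$ is the number of odd primes dividing $n$. In orders below three the
height is always $1$. We are mainly concerned with the {\it ternary} case $n=pqr$, where
$2<p<q<r$ are primes. Here ${\cal C}(n)$ consists of consecutive integers \cite{GM2}, so
$D(n)+1$ is the number of different coefficients. In what follows $[k,l]$ denotes an interval
of integers.

Since $a_{pqr}(0)=1$ and $a_{pqr}(q)=-1$, the diameter is at least $2$. Bachman
\cite[Corollary 3]{B03} proved that it is at most $p$. Thus
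\begin{equation}\label{range}
2\le D(pqr)\le p.
\end{equation}
Both bounds are attained for every $p$.

\begin{Thm}\label{flat} {\rm (Kaplan \cite{K07}, 2007).}
If $r\equiv\pm1\pmod{pq}$, then ${\cal C}(pqr)=[-1,1]$.
\end{Thm}

\begin{Thm}\label{opt} {\rm (Bachman \cite{B04}, 2004).}
For every odd prime $p$ there are arbitrarily large primes $q<r$ with
${\cal C}(pqr)=[-\frac{p+1}2,\frac{p-1}2]$.
\end{Thm}
Further examples of diameter $p$ were given by Moree and Ro\c su \cite{MR}. To establish
$D(pqr)=p$ it is enough, by (\ref{range}), to exhibit two coefficients. For a smaller diameter
one also needs a sharp bound for all the other coefficients.

The same difficulty arises in prescribing the height. Kosyak, Moree, Sofos and Zhang
\cite{KMSZ} showed that almost all natural numbers are ternary heights. Bachman, Bao and Wu
\cite{BBW} showed that one of $h$ and $h+1$ always is. Bachman \cite{B26} then proved that for
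given $p$ every height up to $(p+1)/2$ occurs. In the same paper he took up the following
problem.

\begin{Prob}\label{prob}
Given an odd prime $p$, for which $d\in[2,p]$ are there primes $r>q>p$ with $D(pqr)=d$?
\end{Prob}

\begin{Thm} {\rm (Bachman \cite[Corollary 6]{B26}, 2026).}
For every odd prime $p$, at least $(p+1)/2$ of the values $d\in[2,p]$ occur.
\end{Thm}
His examples have $q\equiv t\pmod p$ and $tr\equiv\pm1\pmod{pq}$, with $1\le t<p$. Which
diameters they give depends on the relative position of $t$ and its inverse modulo $p$. They
miss $(p-3)/2$ values, and never give $d=4$.

Our main result solves Problem \ref{prob}.

\begin{Thm}\label{main}
Let $p$ be an odd prime and $1\le h\le(p-1)/2$. Each of the sets $[-h,h]$ and $[-h-1,h]$ equals
${\cal C}(pqr)$ for some arbitrarily large primes $q<r$. Consequently
$$\{D(pqr):~r>q>p\mbox{ primes}\}=\{2,3,\ldots,p\}.$$
\end{Thm}
It is deduced from the following explicit result, in which the residues of $q$ and $r$ modulo
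$p$ are chosen separately.

\begin{Thm}\label{family}
Let $p$ be an odd prime and let $a,b$ be integers of the same parity with $1\le a\le b$. Put
$\varepsilon=1$ if $a$ is odd and $\varepsilon=0$ otherwise. Put $\delta=1$ if $a<b$ and
$\delta=0$ otherwise. Suppose that
$$a+b\le p-1-\delta\varepsilon,$$
and define $t\in[1,p-1]$ by $2t\equiv b\pmod p$. If $q>pt$ and $r>pq$ are primes with
\begin{equation}\label{cong}
aq\equiv-1\pmod p,\qquad br\equiv1\pmod p,\qquad tr\equiv1\pmod q,
\end{equation}
then
$${\cal C}(pqr)=[-a-\delta-\varepsilon,\,a+\delta].$$
\end{Thm}
The four possibilities for $(\varepsilon,\delta)$ account for the four residue classes of the
diameter modulo $4$, as Table 1 shows.

\begin{center}
{\bf Table 1:} {\tt Parameters giving each coefficient set}\\[6pt]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
${\cal C}(pqr)$ & $h$ & range of $h$ & $a$ & $b$ & $D(pqr)\bmod 4$\\
\hline
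$[-h,h]$ & even & $2\le h\le(p-1)/2$ & $h$ & $h$ & 0\\
\hline
$[-h-1,h]$ & even & $2\le h\le(p-3)/2$ & $h-1$ & $h+1$ & 1\\
\hline
$[-h,h]$ & odd & $3\le h\le(p-1)/2$ & $h-1$ & $h+1$ & 2\\
\hline
$[-h-1,h]$ & odd & $1\le h\le(p-1)/2$ & $h$ & $h$ & 3\\
\hline
\end{tabular}
\end{center}

Bachman \cite{B26} also asks which heights occur in a given order $k\ge4$, and remarks that
almost nothing is known about this. The heights are unbounded in each such order \cite{Bz}, and
height $1$ occurs infinitely often in order four \cite{K10,E}. We prove an analogue in every
order of the theorem of Bachman, Bao and Wu.

\begin{Thm}\label{higher}
Let $m>1$ be odd and squarefree. There is a constant $C=C(m)$ such that for every integer
$h\ge1$ there are arbitrarily large primes $p<q<r$ with
$$|A(mpqr)-h|\le C\quad\mbox{and}\quad|D(mpqr)-2h|\le C.$$
In particular, for each $k\ge4$ the heights of the cyclotomic polynomials of order $k$ form a
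set of positive lower density with bounded gaps, and so do their diameters.
\end{Thm}
This determines the heights in order $k\ge4$ only up to a bounded error. It does not show that
a given $h$ is attained exactly.

\subsection{Kaplan's lemma}
We write $\res{k}_n$ for the least non-negative residue of $k$ modulo $n$, and
$\mathbf 1(\cdot)$ for the indicator of a condition. For $n>1$ put
$$\Psi_n(x)=\frac{1-x^n}{\Phi_n(x)}=\sum_{l=0}^{n-1}c_n(l)x^l,$$
and extend $c_n$ to $\mathbb Z$ with period $n$. Then $1/\Phi_n(x)=\sum_{l\ge0}c_n(l)x^l$. If
$r\nmid n$ is prime, the identity $\Phi_{nr}(x)=\Phi_n(x^r)/\Phi_n(x)$ gives
\begin{equation}\label{conv}
a_{nr}(k)=\sum_{0\le i\le k/r}a_n(i)\,c_n(k-ir)\qquad(k\in\mathbb Z)
\end{equation}
and
\begin{equation}\label{psi}
\Psi_{nr}(x)=\Psi_n(x^r)\Phi_n(x).
\end{equation}
For $n=pq$ the next lemma is a form of Kaplan's lemma \cite{K07}. The general case underlies
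his periodicity theorem \cite{K10}; see also \cite{E}.

\begin{Lem}\label{kaplan}
Let $r>n>1$ with $r$ prime, and let $ur\equiv1\pmod n$. Then ${\cal C}(nr)$ is the set of
values, for $j,J\in\mathbb Z$, of
$$T(j,J)=\sum_{l=0}^{n-1}c_n(l)\,a_n(\res{j-lu}_n)\,\mathbf 1(\res{j-lu}_n\le J).$$
\end{Lem}
{\it Proof}. Substituting $l=\res{k-ir}_n$ in (\ref{conv}) gives
$a_{nr}(k)=T(ku,\lfloor k/r\rfloor)$. As $r>n$, the integers $k$ with a given value of
$\lfloor k/r\rfloor$ cover every residue class modulo $n$. \qed\\

For $n=pq$ we have $\Psi_{pq}(x)=(1+x+\cdots+x^{p-1})(1-x^q)$. So $T(j,J)$ involves $p$
{\it positive points} $\res{j-lu}_{pq}$ and $p$ {\it negative points} $\res{j-lu-qu}_{pq}$,
where $0\le l<p$. It is the signed sum of $a_{pq}$ over those points that do not exceed $J$. As
in \cite{GM1}, we control this sum by prescribing the inverse $u$ of $r$ modulo $pq$.

We need the binary coefficients in the following form, a variant of the classical description
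(see \cite{LL}). From now on $\res{k}$ means $\res{k}_p$.

\begin{Lem}\label{binary}
Let $p<q$ be odd primes and $aq\equiv-1\pmod p$. Let $0\le\beta<p$ and $-q<w<q$. Put
$s=\res{aw}$ and $e=\mathbf 1(w<0)$. Then
$$a_{pq}(\beta q+w)=\mathbf 1(e\le s\le\beta)-\mathbf 1(e\le\res{s-a}\le\beta).$$
\end{Lem}
{\it Proof}. Apply (\ref{conv}) with $n=p$ and the prime $q$, and replace $i$ by $\beta-i$.
This gives $a_{pq}(\beta q+w)=\sum_{i=e}^{\beta}c_p(iq+w)$. Since $\Psi_p(x)=1-x$, the summand
is $1$ if $i\equiv aw\pmod p$, is $-1$ if $i\equiv aw-a\pmod p$, and is $0$ otherwise. \qed

\section{An example with $p=7$}
For $p=7$ the family of \cite{B26} gives the diameters $2,3,6,7$. To obtain diameter $5$ we
take $a=1$ and $b=3$ in Theorem \ref{family}. Then $t=5$, and $q=41$, $r=607$ satisfy
(\ref{cong}). The theorem asserts that ${\cal C}(7\cdot41\cdot607)=[-3,2]$.

Here $pq=287$ and $u=87$. Table 2 lists the points for $j=205$. The points $257$ and $282$, at
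which $a_{pq}$ vanishes, have been replaced by $-30$ and $-5$.

\begin{center}
{\bf Table 2:} {\tt Kaplan's sum for $p=7$, $q=41$, $u=87$, $j=205$}\\[6pt]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\beta$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
positive point & $-30$ & 31 & 57 & 118 & 144 & 205 & 231\\
\hline
value of $a_{pq}$ & 0 & 0 & $-1$ & 0 & 1 & 1 & 0\\
\hline
negative point & $-5$ & 21 & 82 & 108 & 134 & 195 & 221\\
\hline
value of $a_{pq}$ & 0 & 1 & 1 & 0 & $-1$ & 0 & 0\\
\hline
$T(j,41\beta)$ & 0 & $-1$ & $-3$ & $-3$ & $-1$ & 0 & 0\\
\hline
\end{tabular}
\end{center}
Thus $a_{pqr}(74784)=T(205,123)=-3$. In the same way $a_{pqr}(49856)=T(41,82)=2$.

Two features of the table carry over to the general case. Each interval
$(41\beta-41,41\beta]$ contains exactly one point of each kind, and the sums in the last row
have a closed form. Moreover, the two contributions from one interval do not cancel, so nothing
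larger is found by stopping between them. In general the second statement has one exception,
which turns out to be harmless.

\section{The general construction}
Throughout this section the hypotheses of Theorem \ref{family} are in force. Note that
$a\le b\le p-a-1$.

\subsection{Grouping the points in pairs}
By (\ref{cong}) we may take $u=t(1-aq)$, since this is $t$ modulo $q$ and $2t\equiv b$ modulo
$p$. Fix $j$ and write
$$j=\beta_0q+y,\qquad0\le y<q,\qquad v=\beta_0+ay.$$
For $0\le l<p$ put $w_l=y-lt$. As $q>pt$, we have $y-q<w_l\le y$. Using
$qu\equiv bq\pmod{pq}$ we find that
\begin{equation}\label{points}
j-lu=(v-aw_l)q+w_l,\qquad j-lu-qu\equiv(v-b-aw_l)q+w_l\pmod{pq}.
\end{equation}
The numbers $aw_l$ run through all residues modulo $p$. For $s\in[0,p-1]$ let $w(s)$ be the
$w_l$ with $\res{aw_l}=s$. Put
$$e_0=\mathbf 1(w(0)<0),\qquad e_1=\mathbf 1(w(a)<0).$$
In Lemma \ref{binary} the value of $e$ affects the first term only if $s=0$, and the second
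only if $s=a$. Hence, for $0\le\beta<p$,
$$a_{pq}(\beta q+w(s))=g(s,\beta):=\mathbf 1(e_0\le s\le\beta)-\mathbf 1(e_1\le\res{s-a}\le\beta).$$

By (\ref{points}) the positive and the negative points are, modulo $pq$, the numbers
$$\beta q+w(\res{v-\beta})\quad\mbox{and}\quad\beta q+w(\res{v-b-\beta})\qquad(0\le\beta<p),$$
respectively. The two numbers with index $\beta$ are distinct and lie in
$(\beta q+y-q,\beta q+y]$. All of them are less than $pq$. If one of them is negative, its least
residue exceeds $(p-1)q>\varphi(pq)$, so $a_{pq}$ vanishes both at the number and at its
residue. We may therefore use these numbers themselves in computing $T(j,J)$.

It follows that, as $J$ varies, $T(j,J)$ runs through the partial sums of a sequence of $2p$
terms from $\{-1,0,1\}$. The sequence consists of $p$ consecutive pairs, indexed by
$\beta=0,\ldots,p-1$. Pair $\beta$ is formed by
\begin{equation}\label{pair}
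g(\res{v-\beta},\beta)\quad\mbox{and}\quad-g(\res{v-b-\beta},\beta),
\end{equation}
and the term with the smaller value of $w$ comes first.

For $0\le L\le p$ let $V_{e_0e_1}(v,L)$ be the sum of the first $L$ pairs. If
$$F_e(v,L)=\#\{(s,\beta):e\le s\le\beta<L,~s+\beta\equiv v\pmod p\},$$
then the definition of $g$ shows that
\begin{equation}\label{VF}
V_{e_0e_1}(v,L)=F_{e_0}(v,L)-F_{e_1}(v-a,L)-F_{e_0}(v-b,L)+F_{e_1}(v-a-b,L).
\end{equation}
We use (\ref{VF}) as the definition of $V_{e_0e_1}$ for all $e_0,e_1\in\{0,1\}$.

Put $X(v)=\mathbf 1(\res v<L)$. Removing the pairs with $s=0$ gives
$F_1(v,L)=F_0(v,L)-X(v)$. Therefore
\begin{equation}\label{PQ}
V_{e_0e_1}(v,L)=V_{00}(v,L)-e_0P+e_1Q,
\end{equation}
where
$$P=X(v)-X(v-b),\qquad Q=X(v-a)-X(v-a-b).$$
Decreasing both $s$ and $\beta$ by one gives $F_1(v,L)=F_0(v-2,L-1)$, and so
\begin{equation}\label{shift}
V_{11}(v,L)=V_{00}(v-2,L-1)\qquad(L\ge1).
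\end{equation}

\subsection{The main term}
We work in the ring $\mathbb Q[z]/(z^p-1)$. As $p$ is odd, $1+z$ is invertible in it. Define
functions $N$ and $G$ on $\mathbb Z/p\mathbb Z$ by
$$\sum_xN(x)z^x=\frac{1-z^a}{1-z}\cdot\frac{1-z^b}{1-z}=(1+z)\sum_xG(x)z^x.$$
Thus $G$ is the unique solution of $G(x)+G(x-1)=N(x)$, and
\begin{equation}\label{N}
N(x)=\begin{cases}\min(x+1,\,a,\,a+b-1-x)&\mbox{if }0\le x\le a+b-2;\\
0&\mbox{if }a+b-1\le x\le p-1.\end{cases}
\end{equation}

\begin{Lem}\label{gauss}
We have $V_{00}(v,L)=G(v)+G(v-2L-1)-N(v-L)$.
\end{Lem}
{\it Proof}. The generating function of $F_0(\cdot,L)$ is the image in our ring of the Gaussian
binomial coefficient
$$\sum_{0\le s\le\beta<L}z^{s+\beta}=\frac{(1-z^L)(1-z^{L+1})}{(1-z)(1-z^2)}.$$
By (\ref{VF}), multiplying it by $(1-z^a)(1-z^b)$ gives the generating function of
$V_{00}(\cdot,L)$. Hence
$$(1+z)\sum_vV_{00}(v,L)z^v=\big(1+z^{2L+1}-(1+z)z^L\big)\sum_xN(x)z^x.$$
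Now divide by $1+z$. \qed

\begin{Lem}\label{G}
Put $c=(a+b)/2-1$. Then $-\varepsilon/2\le G(x)\le a/2$ for all $x$, and
$$G(c)=a/2,\qquad G(a+b-2+\varepsilon)=G(p-1-\varepsilon)=-\varepsilon/2.$$
\end{Lem}
{\it Proof}. If $a$ is even, the generating function of $G$ is
$$(1+z^2+\cdots+z^{a-2})(1+z+\cdots+z^{b-1}).$$
Its coefficients lie between $0$ and $a/2$. They equal $a/2$ for $a-2\le x\le b-1$ and vanish
for $a+b-2\le x\le p-1$. If $a$ and $b$ are odd, then
$$G(x)=\begin{cases}
\frac12+\lfloor\frac{x+1}2\rfloor&\mbox{if }-1\le x\le a-1;\\[2pt]
\frac a2&\mbox{if }a-2\le x\le b-1;\\[2pt]
\frac12+\lfloor\frac{a+b-2-x}2\rfloor&\mbox{if }b-2\le x\le a+b-2;\\[2pt]
\frac12(-1)^x&\mbox{if }a+b-2\le x\le p-1.
\end{cases}$$
Indeed, these expressions agree where their ranges overlap, they give the same value at $-1$ as
at $p-1$, and by (\ref{N}) they satisfy $G(x)+G(x-1)=N(x)$ for $0\le x\le p-1$. In both cases
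the lemma follows, since $a-1\le c\le b-1$. \qed\\

Since $0\le N(x)\le a$, the last two lemmas and (\ref{shift}) yield
\begin{equation}\label{pure}
V_{00}(v,L),~V_{11}(v,L)\in[-a-\varepsilon,\,a]\qquad(0\le L\le p).
\end{equation}
(For $L=0$ both sums are empty.)

\subsection{Bounding all the partial sums}

\begin{Lem}\label{upper}
For all $j$ and $J$ we have $-a-\delta-\varepsilon\le T(j,J)\le a+\delta$.
\end{Lem}
{\it Proof}. We first consider sums of complete pairs. By (\ref{pure}) only $V_{10}$ and
$V_{01}$ need attention, and by (\ref{PQ})
$$V_{10}=V_{00}-P=V_{11}-Q,\qquad V_{01}=V_{00}+Q=V_{11}+P.$$
As $|P|,|Q|\le1$, this gives the required bound if $\delta=1$. If $\delta=0$, then $a=b$, so
$P=X(v)-X(v-a)$ and $Q=X(v-a)-X(v-2a)$. Since $X$ takes only the values $0$ and $1$, we have
$PQ\le0$. Hence $V_{10}$ and $V_{01}$ lie between $V_{00}$ and $V_{11}$, and (\ref{pure})
applies.

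Now consider a partial sum that stops in the middle of pair $\beta$. It lies between two sums
of complete pairs, unless the terms in (\ref{pair}) are non-zero and of opposite sign. So
suppose that
$$g(s,\beta)=g(\res{s-b},\beta)\ne0,\qquad\mbox{where }s=\res{v-\beta}.$$
We make two observations about $\sigma\in[0,p-1]$.
\begin{itemize}
\item If $g(\sigma,\beta)=1$, then $0\le\sigma\le a$. For if $a<\sigma\le\beta$, then
$1\le\sigma-a\le\beta$ and $g(\sigma,\beta)=0$.
\item If $g(\sigma,\beta)=-1$, then $\beta-a<\res{\sigma-a}\le\beta$. For if
$\res{\sigma-a}\le\beta-a$, then $1\le\sigma\le\beta$ and $g(\sigma,\beta)\ge0$.
\end{itemize}
Recall that $a\le b\le p-a-1$. Two residues differing by $b$ cannot lie among $a$ consecutive
residues, so the common value of $g$ is $1$. They can both lie in $[0,a]$ only if $b=a$ and
$s=a$.

In this remaining case $g(0,\beta)=1$ forces $e_0=0$, while $g(a,\beta)=1$ forces $e_1=1$ and
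$\beta\ge a$. Thus $w(a)<0\le w(0)$. The term $g(a,\beta)=1$ therefore comes first, and the
partial sum is $V_{01}(v,\beta)+1$. With $L=\beta$ and $v\equiv\beta+a\pmod p$ we have
$Q=X(\beta)-X(\beta-a)=-1$. By (\ref{PQ}) the partial sum equals $V_{00}(v,\beta)$, and
(\ref{pure}) applies once more. \qed

\section{The proofs of Theorem \ref{main} and Theorem \ref{family}}
{\it Proof of Theorem} \ref{family}. For fixed $j$ the values $T(j,J)$ start at $0$ and change
by at most one at a time. By Lemmas \ref{kaplan} and \ref{upper} it is therefore enough to show
that both endpoints of the stated interval are values of $T$.

If $y=q-1$, then every $w_l$ is non-negative and $(e_0,e_1)=(0,0)$. If $y=0$, then $w_0=0$ and
every other $w_l$ is negative, so $(e_0,e_1)=(0,1)$. In both cases the residue of $v$ can be
chosen freely by varying $\beta_0$. Hence, for every $v$ and every $L\in[0,p]$,
$$V_{0\delta}(v,L)=V_{00}(v,L)+\delta Q$$
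is a value of $T$. Let $c=(a+b)/2-1$ as before. If $\delta=1$, then $b\ge a+2$ and so $c\ge a$.

For the upper endpoint take $v=c$ and $L=(p-1)/2$. Then $v-2L-1\equiv c\pmod p$, and
$\res{v-L}=(a+b+p-1)/2$ lies in $[a+b,p-1]$. By (\ref{N}) and Lemmas \ref{gauss} and \ref{G},
$$V_{00}(v,L)=2G(c)-0=a.$$
If $\delta=1$, then $0\le c-a<L$ and $\res{c-a-b}=p-1-(a+b)/2\ge L$, so that $Q=1$. Thus
$a+\delta$ is attained.

For the lower endpoint take $v=p-1-\varepsilon$ and $L=v-c$. Then
$v-2L-1\equiv a+b-2+\varepsilon\pmod p$, and $N(v-L)=N(c)=a$. Hence
$$V_{00}(v,L)=-\varepsilon-a.$$
If $\delta=1$, then $a+b\le v$ by hypothesis. So $0\le v-a-b<L\le v-a$, and $Q=-1$. Thus
$-a-\delta-\varepsilon$ is attained. \qed\\

\noindent{\it Proof of Theorem} \ref{main}. In each row of Table 1 we have $a+b=2h$, and the
pair $(a,b)$ satisfies the hypotheses of Theorem \ref{family}. Dirichlet's theorem supplies
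arbitrarily large primes $q$, and then $r$, satisfying (\ref{cong}). This gives all the required
sets except $[-1,1]$ and, when $p\equiv1\pmod4$, the set $[-\frac{p+1}2,\frac{p-1}2]$. These
two are provided by Theorems \ref{flat} and \ref{opt}. The diameters obtained are
$2,3,\ldots,p$, and by (\ref{range}) there are no others. \qed

\section{Cyclotomic polynomials of higher order}
In this section we prove Theorem \ref{higher}. Fix an odd squarefree $m>1$. All implied
constants depend on $m$ only. Let $p\equiv1\pmod m$ be a large prime and put $M=mp$. For a
polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. By
(\ref{conv}) and (\ref{psi}),
\begin{equation}\label{bounded}
a_M(k)=O(1),\qquad\|\Psi_M\|=O(1).
\end{equation}
Put $\kappa=\max_l|c_M(l)|$, so that $1\le\kappa=O(1)$. Since $\Phi_M$ is palindromic, $\Psi_M$
is antipalindromic, and so $c_M$ takes both of the values $\pm\kappa$.

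Let $f_L(x)=\sum_{l\le L}a_M(l)x^l$. For a positive integer $\lambda\equiv1\pmod m$, let
$U_\lambda(j,L,K)$ be the coefficient of $x^j$ in the reduction of
$$f_L(x)f_K(x)\Psi_M(x^\lambda)$$
modulo $x^M-1$, with $j$ read modulo $M$. Let $\Lambda(\lambda)$ be the maximum of
$|U_\lambda(j,L,K)|$ over all $j,L,K$. We first show that $\kappa\Lambda(\lambda)$ is a height,
up to a bounded error. We then show that $\Lambda(\lambda)$ passes from a bounded value to a
value of order $p$ in bounded steps. The congruences in the next lemma are those of Bachman
\cite{B26}, with $M$ in the place of his smallest prime.

\begin{Lem}\label{height}
Let $\lambda\equiv1\pmod m$ be prime to $p$, and define $u\in[1,M-1]$ by
$u\lambda\equiv1\pmod M$. Let $q>M^2$ and $r>Mq$ be primes with $q\equiv u\pmod M$ and
$ur\equiv1\pmod{Mq}$. Then
$$\max{\cal C}(Mqr)=\kappa\Lambda(\lambda)+O(1),\qquad
\min{\cal C}(Mqr)=-\kappa\Lambda(\lambda)+O(1).$$
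\end{Lem}
{\it Proof}. We apply Lemma \ref{kaplan} with $n=Mq$, using
$\Psi_n(x)=\Psi_M(x^q)\Phi_M(x)$. Write $j=\beta q+y$ with $0\le y<q$. For $0\le i<M$ and
$0\le l\le\varphi(M)$ put
$$\beta_i=\res{\beta-iu}_M,\qquad k_{i,l}=\beta_iq+y-lu.$$
Then $k_{i,l}\equiv j-(iq+l)u\pmod n$. Since $lu<q$, the number $k_{i,l}$ lies in
$(\beta_iq+y-q,\beta_iq+y]$, and these intervals are disjoint for different $i$. If
$k_{i,l}<0$, then $a_n$ vanishes at both $k_{i,l}$ and $k_{i,l}+n$. Hence
$$T(j,J)=\sum_{i=0}^{M-1}c_M(i)\sum_{l:\,k_{i,l}\le J}a_M(l)\,a_n(k_{i,l}).$$
Now $\lfloor k_{i,l}/q\rfloor$ is $\beta_i$ or $\beta_i-1$. So (\ref{conv}) and
$q\equiv u\pmod M$ give
$$a_n(k_{i,l})=\sum_{0\le\nu\le\beta_i}a_M(\nu)\,c_M\big(y+(\beta_i-l-\nu)u\big)
+O\big(|c_M(y-lu)|\big).$$
The numbers $y-lu$ are distinct modulo $M$. By (\ref{bounded}) the error terms therefore
contribute $O(1)$ to $T(j,J)$.

Since $u$ is prime to $M$, the polynomial $\Phi_M(x^u)\Psi_M(x)$ is divisible by $x^M-1$. This
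says that $\sum_la_M(l)c_M(\alpha-lu)=0$ for every $\alpha$. So for a given $i$ the main terms
contribute nothing if the condition $k_{i,l}\le J$ holds for all $l$ or for none. There is at
most one other $i$, and for it the condition reads $l>L$ for some $L$. The main terms with
$l>L$ add up to the negative of those with $l\le L$. Since
$$U_\lambda(j',L,K)=\sum_{l\le L}\sum_{\nu\le K}a_M(l)\,a_M(\nu)\,c_M\big((j'-l-\nu)u\big),$$
we conclude that either $T(j,J)=O(1)$ or
\begin{equation}\label{TU}
T(j,J)=-c_M(i)\,U_\lambda(\lambda y+\beta_i,L,\beta_i)+O(1).
\end{equation}
This proves that $|T(j,J)|\le\kappa\Lambda(\lambda)+O(1)$.

Conversely, choose $j'$ and $0\le L,K\le\varphi(M)$ with
$|U_\lambda(j',L,K)|=\Lambda(\lambda)$. Choose $i$ with $c_M(i)=\kappa$ or $c_M(i)=-\kappa$, as
desired. Take $\beta\equiv K+iu\pmod M$, take $y\in[0,M-1]$ with $\lambda y+K\equiv j'\pmod M$,
and take $J=Kq+y-Lu-1$. Then (\ref{TU}) holds with this $i$ and $L$, and $\beta_i=K$. So $T$
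takes both of the values $\pm\kappa\Lambda(\lambda)+O(1)$. \qed

\begin{Lem}\label{steps}
We have $\Lambda(1)=O(1)$ and $\Lambda(\lambda+m)=\Lambda(\lambda)+O(1)$. Moreover, for $p$
large there is an $s\in[0,p-1]$ with $\Lambda(1+ms)\gg p$.
\end{Lem}
{\it Proof}. As $\lambda\equiv1\pmod m$, we have by (\ref{psi})
\begin{equation}\label{twist}
\Psi_M(x^\lambda)\equiv\Psi_m(x^p)\Phi_m(x^\lambda)\pmod{x^M-1}.
\end{equation}
The polynomial $\Phi_m(x)f_K(x)$ agrees with $\Phi_m(x)\Phi_M(x)=\Phi_m(x^p)$ up to degree $K$.
It has at most $\varphi(m)$ further coefficients, each $O(1)$. Therefore
$$\|\Phi_mf_K\|=O(1),\qquad\|(1-x^m)f_K\|=\|\Psi_m\Phi_mf_K\|=O(1).$$
Also $f_L$ has degree less than $M$ and bounded coefficients. So whenever $\|B\|=O(1)$, the
reduction of $f_LB$ modulo $x^M-1$ has bounded coefficients. Together with (\ref{twist}) this
gives $\Lambda(1)=O(1)$. Next, the identity
$$\Phi_m(x^\lambda)-\Phi_m(x^{\lambda+m})=\sum_la_m(l)\,x^{l\lambda}(1-x^{lm})$$
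shows that its left-hand side is $(1-x^m)B(x)$ with $\|B\|=O(1)$. Hence
$U_{\lambda+m}-U_\lambda=O(1)$ uniformly, which is the second assertion.

For the last assertion we evaluate at an $M$th root of unity. Let $\omega=e^{2\pi i/m}$ and
$\zeta=\omega e^{2\pi i/M}$. Then $\zeta^m=e^{2\pi i/p}$. Since $p\equiv1\pmod m$, we have
$\zeta^p=\omega^2$, which is a primitive $m$th root of unity because $m$ is odd. Thus
$\Psi_m(\zeta^p)$ is a non-zero number depending only on $m$. By (\ref{conv}) we have
$a_M(k)=c_m(k)$ for $0\le k<p$, and so
$$f_{p-1}(\zeta)=\Psi_m(\zeta)\,\frac{1-\zeta^{m\lfloor p/m\rfloor}}{1-\zeta^m}+O(1).$$
As $p\to\infty$ we have $\Psi_m(\zeta)\to\Psi_m(\omega)\ne0$ and
$\zeta^{m\lfloor p/m\rfloor}\to\omega\ne1$. Hence $|f_{p-1}(\zeta)|\gg p$. Finally, as
$\varphi(m)<p$, the mean of $\Phi_m(\zeta^{1+ms})$ over $0\le s<p$ is $\Phi_m(0)=1$. Choose $s$
with $|\Phi_m(\zeta^{1+ms})|\ge1$. By (\ref{twist}),
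$$M\Lambda(1+ms)\ge\big|f_{p-1}(\zeta)^2\,\Psi_m(\zeta^p)\,\Phi_m(\zeta^{1+ms})\big|\gg p^2,$$
and the result follows. \qed\\

\noindent{\it Proof of Theorem} \ref{higher}. Given $h$, take any sufficiently large prime
$p\equiv1\pmod m$. By Lemma \ref{steps} the sequence $\kappa\Lambda(1+ms)$, $0\le s<p$, starts
at a bounded value, has bounded steps, and somewhere exceeds $h$. So
$\kappa\Lambda(\lambda)=h+O(1)$ for some $\lambda=1+ms$. If $p$ divides $\lambda$, replace
$\lambda$ by $\lambda-m$, which changes $\kappa\Lambda(\lambda)$ by $O(1)$. By Dirichlet's
theorem there are primes $q$ and $r$ as in Lemma \ref{height}. For them
$A(mpqr)=h+O(1)$ and $D(mpqr)=2h+O(1)$. For the statement on order $k$, let $m$ be a product of
$k-3$ distinct odd primes. \qed

\end{document}
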